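\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\td}{\tilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the entire convex curvature flow]
{A short proof of existence and convergence for the entire convex curvature flow in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

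\begin{abstract}
Wang and Xiao showed that a class of fully nonlinear flows of entire convex spacelike hypersurfaces exist for all time and become hyperboloids after rescaling. We give a short proof of their theorem. It uses no nonlinear boundary value problem, and a single local $C^2$ estimate yields both existence and convergence. It also removes two assumptions on the speed and gives a uniform rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}
Minkowski space $\R^{n,1}$ is $\R^{n+1}$ equipped with the product
\[\langle X,Y\rangle=\sum_{i=1}^nX_iY_i-X_{n+1}Y_{n+1}.\]
The graph of a smooth function $u:\R^n\to\R$ is spacelike if $|Du|<1$, and strictly convex if $D^2u>0$. Its future unit normal $\nu$ takes values in the hyperboloid $\Hn=\{p\mid\langle p,p\rangle=-1,\ p_{n+1}>0\}$.

Fix $\al>0$. We are interested in embeddings $X(\cdot,t):\R^n\to\R^{n,1}$ onto such graphs $\M_t$ that move by
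\be\label{flow}
\frac{\p X}{\p t}=F^\al\nu,\qquad F=\frac1{f_*(\ka_1^{-1},\dots,\ka_n^{-1})},
\ee
where the $\ka_i$ are the principal curvatures. The function $f_*$ is smooth and symmetric on the positive cone $\Gamma_n^+$ and continuous on its closure. We require that
\begin{gather}
\text{$f_*$ is concave and $f_*^i:=\p f_*/\p\la_i>0$ in $\Gamma_n^+$},\label{f1}\\
\text{$f_*>0$ in $\Gamma_n^+$ and $f_*=0$ on $\p\Gamma_n^+$},\label{f2}\\
\text{$f_*(s\la)=sf_*(\la)$ for $s>0$, and $f_*(1,\dots,1)=1$}.\label{f3}
\end{gather}
On the initial hypersurface $\M_0$, the graph of a smooth function $u_0$, we impose

\smallskip
\noindent\textbf{Conditions A:} (1) $\M_0$ is strictly convex; (2) $\M_0$ is spacelike; (3) $F$ is bounded on $\M_0$; (4) there are constants $C_1>C_0>0$ with
\[\sqrt{|x|^2+C_0}<u_0(x)<\sqrt{|x|^2+C_1}.\]

Flows of entire spacelike graphs were studied by Ecker \cite{Ecker} for the mean curvature, by Aarons \cite{Aa} with a forcing term, and by Bayard and Schn\"urer \cite{BS} for the logarithm of the Gauss curvature. For co-compact hypersurfaces, Andrews, Chen, Fang and McCoy \cite{ACFM} proved convergence to the hyperboloid for a large class of speeds.

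Wang and Xiao \cite{WX} treated \eqref{flow} for entire graphs. They solve Dirichlet problems for the Legendre transform on smaller balls, which takes boundary $C^1$ and $C^2$ estimates and a global $C^2$ estimate. They then pass to the limit by means of local $C^1$ estimates, based on angular derivatives, and a local $C^2$ estimate. Later work on the $\sigma_k$ flow \cite{WX2} and the inverse $\sigma_k$ flow \cite{LWY} follows a similar plan. We know of no other proof of the main theorem of \cite{WX}. Here we prove it in the following form.

\begin{theo}
\label{main}
Assume \eqref{f1}--\eqref{f3} and \textbf{Conditions A}. Then \eqref{flow} has exactly one smooth, entire, spacelike, strictly convex solution $\M_t=\{(x,u(x,t))\mid x\in\R^n\}$, $0\leq t<\infty$, that starts at $\M_0$ and satisfies $u(x,t)-|x|\to0$ as $|x|\to\infty$ for each $t$. As $t\to\infty$, the embeddings
\[\td X=\frac{X}{[1+(1+\al)t]^{1/(1+\al)}}\]
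converge in $C^\infty$ to an embedding with image $\Hn$. Moreover, the support function $\td h=-\langle\td X,\nu\rangle$, as a function of $\nu$, satisfies
\be\label{rate}
\|\td h(\cdot,t)-1\|_{C^m(\Hn)}\leq C(m)/t\quad\text{for all $m\geq0$ and all large $t$.}
\ee
\end{theo}

As in \cite{WX}, convergence in $C^\infty$ means smooth convergence on compact sets. The estimate \eqref{rate} is uniform on all of $\Hn$.

\begin{rmk}
In \cite{WX}, condition (3) asks for bounds on the curvatures and their derivatives. This implies our (3), since $F\leq\max\ka_i$. It is also assumed there that $\sum f_*^i\la_i^2\geq\e_0f_*\sum\la_i$ and that $f_*(\la_1,\dots,\la_n+s)\to\infty$ as $s\to\infty$. We use neither assumption. In particular, Theorem \ref{main} applies to the normalized $\sigma_k^{1/k}$ for every $1\leq k\leq n$.
\end{rmk}

\begin{rmk}
Two devices shorten the proof. First, we approximate the initial data instead of the domain, so that there is no boundary and convexity alone bounds the gradient. Second, we cut off the $C^2$ estimate with a hyperboloid that expands slightly too slowly. The resulting bound is local at all times and forgets the initial curvature radii at large times.

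The other ingredients are known. The support function on $\Hn$ is used in \cite{ACFM,WX}. Pogorelov's method with a linear cutoff appears in \cite[\S4.2]{WX}, and we handle third derivatives as Sheng, Urbas and Wang do \cite{SUW}. Inequality \eqref{Leta} is an elementary instance of the subsolution technique of Guan \cite{Guan}, Sz\'ekelyhidi \cite{Sz}, and Phong and T\^o \cite{PT}. The speed bound is the scaling argument of B\'enilan and Crandall \cite{BC}. No result of \cite{WX} is used.
\end{rmk}

Section \ref{special} rewrites the flow on $\Hn$ and records its special solutions. Section \ref{local} contains the a priori estimates. We deduce existence and uniqueness in Section \ref{approx}, and convergence in Section \ref{conv}.

\section{The support function and special solutions of equation \eqref{flow}}
\label{special}
Let $\nabla$ be the connection of $\Hn$. For a smooth function $h$ on $\Hn$ put
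\[\La[h]=hI-\nabla^2h,\qquad Y(p)=h(p)\,p-\nabla h(p)\in\R^{n,1}.\]
The Gauss formula for $\Hn$ gives $dY=\La[h]$. The support function of a strictly convex spacelike graph is $-\langle X,\nu\rangle$, regarded as a function of $p=\nu$.

\begin{lemm}
\label{dict}
Let $0<a\leq b$. Taking the support function is a bijection from the entire, spacelike, strictly convex graphs with $\sqrt{|x|^2+a^2}\leq u\leq\sqrt{|x|^2+b^2}$ onto the smooth functions $h:\Hn\to[a,b]$ with $\La[h]>0$. The map $Y$ inverts the Gauss map, the eigenvalues of $\La[h]$ are the $\ka_i^{-1}$, and
\be\label{grad}
h^2-|\nabla h|^2\geq a^2.
\ee
\end{lemm}
\begin{proof}
Write $p=(\xi,1)/w^*$ with $|\xi|<1$ and $w^*=\sqrt{1-|\xi|^2}$, and set $u^*=-w^*h$. Then
\be\label{klein}
Y=(Du^*,\ \xi\cdot Du^*-u^*),\qquad \La[h](\p_ip,\p_jp)=\langle\p_iY,\p_jp\rangle=u^*_{ij}/w^*.
\ee
Indeed, both expressions for $Y$ satisfy $\langle Y,p\rangle=-h$ and $\langle Y,dp\rangle=-dh$. So we must show that the Legendre transform matches the given functions $u$ with the functions $u^*$ for which $D^2u^*>0$ and $-bw^*\leq u^*\leq-aw^*$.

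The transform reverses inequalities and exchanges $\sqrt{|x|^2+c^2}$ with $-cw^*$. In both directions the supremum defining it is attained at an interior point. For $|\xi|<1$, the function $x\cdot\xi-u(x)$ tends to $-\infty$ as $|x|\to\infty$. For fixed $x$, the function $x\cdot\xi-u^*(\xi)$ has boundary values at most $|x|$ and supremum at least $\sqrt{|x|^2+a^2}$. Hence $Du$ and $Du^*$ are mutually inverse diffeomorphisms, and $Y=(x,u(x))$ is the point with normal $p$. Finally, $dY=\La[h]$ is the inverse of the shape operator, and $h^2-|\nabla h|^2=-\langle Y,Y\rangle=u^2-|x|^2$.
\end{proof}

Up to tangential diffeomorphisms, \eqref{flow} is the equation $u_t=F^\al\sqrt{1-|Du|^2}$. Since $u_t=-u_t^*=w^*h_t$ at corresponding points, this is equivalent to
\be\label{eq}
h_t=G(\La[h]),\qquad \La[h]>0.
\ee
Here $G=F_*^{-\al}$, and $F_*(\La)$ is $f_*$ evaluated at the eigenvalues $\la_1\geq\dots\geq\la_n$ of $\La$. The expanding hyperboloids are the solutions
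\[R_c(t)=\big[c^{1+\al}+(1+\al)t\big]^{\frac1{1+\al}},\qquad R_c'=R_c^{-\al},\qquad c>0.\]
For $q\in\Hn$, the function $\ell_q(p)=-\langle p,q\rangle=\cosh d(p,q)$ satisfies
\[\La[\ell_q]=0,\qquad|\nabla\ell_q|<\ell_q.\]
The coordinate $p_{n+1}$ is one of these functions.

The function $G$ is smooth, convex and decreasing on positive definite matrices. Put $A^{ij}=-\p G/\p\La_{ij}$ and $\T=\sum A^{ii}$. If $\La=\operatorname{diag}(\la_i)$, then $(A^{ij})=\operatorname{diag}(A_i)$, and symmetry, convexity and homogeneity give
\be\label{alg1}
0<A_1\leq\dots\leq A_n,\qquad A_1\la_1\leq\sum A_i\la_i=\al G.
\ee
When the eigenvalues are distinct, the second derivative of $G$ in a symmetric direction $B$ is (see \cite[Theorem 5.1]{And})
\[\ddot G(B,B)=\sum_{i,j}\frac{\p^2G}{\p\la_i\p\la_j}B_{ii}B_{jj}+2\sum_{i<j}\frac{A_j-A_i}{\la_i-\la_j}B_{ij}^2.\]
Discarding nonnegative terms, we obtain
\be\label{alg2}
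\ddot G(B,B)\geq\frac2{\la_1}\sum_i(A_i-A_1)B_{1i}^2.
\ee
By continuity, \eqref{alg2} also holds when eigenvalues coincide.

\section{Local estimates}
\label{local}
Fix $0<a<b$ and write $R=R_a$. We call a smooth solution of \eqref{eq} on $\Hn\times[0,T]$ \emph{admissible} if $h$ and $h_t$ are bounded and
\be\label{init}
a\leq h\leq b,\qquad F_*(\La[h])\geq a\qquad\text{at }t=0.
\ee
Along such a solution we use the operators
\[\cL=\p_t-A^{ij}\nabla_{ij},\qquad Lz=z_t+A^{ij}\La_{ij}[z]=\cL z+\T z.\]
From \eqref{alg1}, and by differentiating \eqref{eq} in $t$, we get
\be\label{L}
Lh=(1+\al)G,\qquad LG=0,\qquad L\ell_q=0.
\ee

\subsection{$C^0$ and $C^1$ estimates and the lower bound for $F_*$}
\begin{lemm}
\label{mp}
Let $\bar A^{ij}\geq0$ be any symmetric tensor field, and let $z$ be a bounded classical solution of $z_t+\bar A^{ij}\La_{ij}[z]=0$ on $\Hn\times[0,T]$. If $z\leq0$ at $t=0$, then $z\leq0$.
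\end{lemm}
\begin{proof}
Otherwise, for small $\e>0$, the function $y=z-\e(p_{n+1}+t)$ attains a positive maximum at some $t>0$. At that point $0\leq y_t+\bar A^{ij}\La_{ij}[y]=-\e$, which is impossible.
\end{proof}

\begin{lemm}
\label{c0}
An admissible solution satisfies
\[R\leq h\leq R_b\leq\frac baR,\qquad|\nabla h|<h,\qquad G\leq\frac baR^{-\al}.\]
\end{lemm}
\begin{proof}
The difference of two solutions solves an equation as in Lemma \ref{mp}, where $\bar A^{ij}$ is the average of $A^{ij}$ along a segment. Hence $R\leq h\leq R_b$, and \eqref{grad} gives the gradient bound. The function $R^{1+\al}G-h$ is annihilated by $L$ because of \eqref{L}, and it is nonpositive at $t=0$ because of \eqref{init}. So $G\leq hR^{-1-\al}$ by Lemma \ref{mp}.
\end{proof}

In particular $F_*(\La/R)\geq(a/b)^{1/\al}$. Since $f_*$ is continuous and vanishes on $\p\Gamma_n^+$, for every $K$ there is $c(K)>0$ such that, at each point,
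\be\label{pinch}
\la_1\leq KR\quad\Longrightarrow\quad\la_n\geq c(K)R.
\ee

\subsection{Local $C^2$ estimates}
The next lemma is the main step of the proof.

\begin{lemm}
\label{c2}
There is a constant $C=C(a,b,\al,f_*)$ such that every admissible solution satisfies
\[\la_1(q,\tau)\leq CR(\tau)+C\max\big\{\la_1(p,0)\mid R(\tau)\cosh d(p,q)\leq C\big\}\]
for all $(q,\tau)\in\Hn\times[0,T]$. The maximum of the empty set is taken to be $0$.
\end{lemm}
\begin{proof}
Let $\beta=f_*(2,1,\dots,1)^{-\al/(1+\al)}$. By \eqref{f1} and \eqref{f3} we have $0<\beta<1$. Put $\delta=\frac12(1-\beta)R(\tau)$, and define
\[\eta=h-\beta R(t)-\delta\ell_q,\qquad W=\eta^2\la_1-NR(t)^3,\qquad N=(1+9\al)(b/a)^3.\]
By Lemma \ref{c0}, the set $\Omega=\{\eta\geq0\}\subset\Hn\times[0,\tau]$ is compact and $\eta(q,\tau)\geq\delta$. On $\Omega$ each of $\eta$, $\beta R$ and $\delta\ell_q$ is at most $h$, and hence $|\nabla\eta|\leq2h$.

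Suppose that the maximum of $W$ on $\Omega$ is attained at a point with $\eta>0$ and $t>0$. Choose an orthonormal frame in which $\La=\operatorname{diag}(\la_i)$ at that point, and extend it by radial parallel transport, independently of $t$. Then $\eta^2\La_{11}-NR^3$ has a maximum at the same point, so there
\be\label{crit}
\eta\nabla_i\La_{11}=-2\la_1\eta_i,\qquad\cL(\eta^2\La_{11})\geq3NR^{2-\al}.
\ee

We first estimate $\cL\eta$. The number $\beta$ was chosen so that the matrix $M=\beta R\operatorname{diag}(2,1,\dots,1)$ satisfies $G(M)=\beta R'$. Since $G$ is convex,
\[\beta R'\geq G-\sum A_i(M_{ii}-\la_i)=(1+\al)G-\beta R(\T+A_1).\]
Together with \eqref{L} this gives
\be\label{Leta}
\cL\eta+\T\eta=(1+\al)G-\beta R'-\beta R\T\leq\beta RA_1.
\ee

Next we estimate $\cL\La_{11}$. By the Ricci identities on $\Hn$, the tensor $\nabla\La$ is totally symmetric and $\nabla_{11}\La_{ii}=\nabla_{ii}\La_{11}+\la_1-\la_i$. Since $\p_t\La_{11}=G-\nabla_{11}G$, we find
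\[\cL\La_{11}=(1-\al)G+\la_1\T-\ddot G(\nabla_1\La,\nabla_1\La).\]
Apply \eqref{alg2} with $B_{1i}=\nabla_i\La_{11}$, and then \eqref{crit}, to get
\be\label{LLa}
\eta^2\cL\La_{11}\leq G\eta^2+\eta^2\la_1\T-8\la_1\sum(A_i-A_1)\eta_i^2.
\ee

The product rule and \eqref{crit}, followed by \eqref{Leta}, \eqref{LLa} and \eqref{alg1}, now yield
\begin{align*}
\cL(\eta^2\La_{11})&=\eta^2\cL\La_{11}+2\la_1\eta\,\cL\eta+6\la_1\sum A_i\eta_i^2\\
&\leq G\eta^2-\eta^2\la_1\T+A_1\la_1\big(2\beta R\eta+6|\nabla\eta|^2\big)\\
&\leq(1+26\al)Gh^2.
\end{align*}
By Lemma \ref{c0} the last expression is less than $3NR^{2-\al}$, which contradicts \eqref{crit}.

So the maximum is attained where $\eta=0$ or $t=0$. If $\eta=0$, then $W<0$. At a point $(p,0)\in\Omega$ we have $\delta\ell_q(p)\leq b$ and $W\leq b^2\la_1(p,0)$. Therefore
\[\delta^2\la_1(q,\tau)\leq NR(\tau)^3+b^2\max\{\la_1(p,0)\mid\delta\ell_q(p)\leq b\}.\]
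Dividing by $\delta^2$ and using $R(\tau)\geq a$ proves the lemma.
\end{proof}

\subsection{Higher order estimates}
We quote two standard results. One is the linear Schauder theory, in the interior and up to the initial time \cite[Chapter IV]{LSU}. The other is the parabolic Evans--Krylov theorem \cite{Kr,Wang}, in the following form. Let $\Phi(\xi,M)$ be concave and uniformly elliptic in $M$, with $|\Phi(\xi,0)|\leq K$ and $|\Phi(\xi,M)-\Phi(\xi',M)|\leq K|\xi-\xi'|(1+|M|)$. Then classical solutions of $v_t=\Phi(\xi,D^2v)+\chi(\xi,t)$ obey interior $C^{2+\gamma,1+\gamma/2}$ bounds for some $\gamma>0$. The bounds depend only on the domains, $K$, the ellipticity constants, $\sup|v|$ and the Lipschitz norm of $\chi$.

Below, $B_r(q)$ is a geodesic ball in $\Hn$.

\begin{lemm}
\label{reg}
Let $h$ be a smooth solution of \eqref{eq} on $B_2(q)\times[0,T]$ with $|h|\leq K$ and $K^{-1}I\leq\La[h]\leq KI$. Then each derivative of $h$ is bounded on $B_1(q)\times[T/2,T]$ in terms of $K$ and $T$. It is bounded on $B_1(q)\times[0,T]$ in terms of $K$, $T$ and bounds for the derivatives of $h(\cdot,0)$ on $B_2(q)$.
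\end{lemm}
\begin{proof}
After an isometry, $q$ corresponds to $\xi=0$. Replace $G$ by the supremum of its tangent planes at the matrices between $K^{-1}I$ and $KI$. This does not change $G(\La[h])$, and by \eqref{klein} it turns \eqref{eq} into an equation $u^*_t=\Phi(\xi,D^2u^*)$ of the above type. To reach $t=0$, extend $u^*$ to $t<0$ as $u^*(\cdot,0)+tu^*_t(\cdot,0)$. The extension solves the equation with an error $\chi$ whose Lipschitz norm is controlled by the initial data. In both cases we obtain a $C^{2+\gamma,1+\gamma/2}$ bound. Now differentiate the original equation and apply the Schauder estimates repeatedly.
\end{proof}

\section{Solvability of the approximate problem}
\label{approx}
Let $h_0$ be the support function of $\M_0$. By \textbf{Conditions A} and Lemma \ref{dict}, we can choose $a>0$ and $b$ so that $a\leq h_0\leq b-1$ and $F_*(\La[h_0])\geq a$. Take a smooth, concave, nondecreasing function $\psi$ with $\psi(s)=s$ for $s\leq b-1$ and $\psi(s)=b$ for $s\geq b+1$. For $T>0$ and $\e\geq0$, the approximate problem is
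\be\label{ap}
\left\{
\begin{aligned}
h_t&=G(\La[h])&&\text{in }\Hn\times[0,T],\\
h(\cdot,0)&=h_0^\e:=\psi(h_0+\e p_{n+1})&&\text{on }\Hn.
\end{aligned}
\right.
\ee
The function $h_0^\e(p)$ is smooth in $(p,\e)$, and $h_0^0=h_0$. It equals $b$ wherever $\e p_{n+1}\geq b+1$.

These data satisfy \eqref{init}. Clearly $a\leq h_0^\e\leq b$. With $k=h_0+\e p_{n+1}$, the concavity of $\psi$ gives $a=\psi(a)\leq\psi(k)+\psi'(k)(a-k)$, and so
\[\La[h_0^\e]=\psi'\La[h_0]+(\psi-k\psi')I-\psi''\,dk\otimes dk\geq\psi'\La[h_0]+(1-\psi')aI.\]
Since $0\leq\psi'\leq1$ and $F_*$ is concave and increasing, $\La[h_0^\e]>0$ and $F_*(\La[h_0^\e])\geq a$.

\begin{lemm}
\label{exist}
Problem \eqref{ap} has an admissible solution for every $\e\geq0$.
\end{lemm}
\begin{proof}
Let $E\subset[0,\infty)$ be the set of $\e$ for which it has one. Then $b+1\in E$, with solution $R_b$. It suffices to show that $E$ is closed and that $E\setminus\{0\}$ is open.

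Let $\e_j\in E$ and $\e_j\to\e$. The initial data converge smoothly on compact sets. By Lemmas \ref{c0} and \ref{c2} and by \eqref{pinch}, on each compact set the solutions satisfy $|h|\leq K$ and $K^{-1}I\leq\La\leq KI$, with $K$ independent of $j$. By Lemma \ref{reg}, a subsequence converges smoothly on compact subsets of $\Hn\times[0,T]$ to a solution of \eqref{ap}. The limit inherits the bounds of Lemma \ref{c0}, so $\e\in E$.

Now let $\e\in E$ be positive, with solution $h$. Since $h_0^\e$ is constant outside a compact set, the same estimates hold uniformly on $\Hn$. Thus all derivatives of $h$ are bounded and $\La[h]$ is uniformly positive. Define H\"older norms on $\Hn$ by taking the supremum over unit balls, and fix $\gamma\in(0,1)$. Near $h$, the map
\[v\mapsto\big(v_t-G(\La[v]),\ v(\cdot,0)\big),\qquad C^{2+\gamma,1+\gamma/2}\to C^{\gamma,\gamma/2}\times C^{2+\gamma},\]
is of class $C^1$, and its derivative at $h$ is $z\mapsto(Lz,z(\cdot,0))$.

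This derivative is injective by Lemma \ref{mp}. For surjectivity it is enough to solve $Lz=\chi$ with $z(\cdot,0)=0$. Solve this linear problem on large balls with zero boundary values, cutting off $\chi$ near the boundary. Since $\T>0$, the solutions satisfy $|z|\leq T\sup|\chi|$. The local Schauder estimates, which are the same on all unit balls, then give a limit in $C^{2+\gamma,1+\gamma/2}$.

The data $h_0^\e\in C^{2+\gamma}$ depend continuously on $\e>0$. So the inverse function theorem solves \eqref{ap} for all nearby $\e$. These solutions are smooth, by the Schauder estimates for difference quotients, and hence admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence and uniqueness]
Take $\e=0$ in Lemma \ref{exist}. By Lemmas \ref{dict} and \ref{c0} we obtain a smooth, entire, spacelike, strictly convex solution of $u_t=F^\al\sqrt{1-|Du|^2}$ on $[0,T]$, with $u(\cdot,0)=u_0$ and
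\[\sqrt{|x|^2+R(t)^2}\leq u(x,t)\leq\sqrt{|x|^2+R_b(t)^2}.\]
In particular $u-|x|\to0$ as $|x|\to\infty$.

Let $u$ and $\hat u$ be any two solutions on $[0,T]$ with initial value $u_0$ and with this limit for each $t$. Both increase in $t$, so $u-\hat u\to0$ as $|x|\to\infty$, uniformly on $[0,T]$. If $u>\hat u$ somewhere, then for small $\e>0$ the function $u-\hat u-\e t$ attains a positive maximum at some $t>0$. There $Du=D\hat u$ and $D^2u\leq D^2\hat u$, so $u_t\leq\hat u_t$ by the monotonicity of $F$. This contradicts $u_t\geq\hat u_t+\e$. By symmetry $u=\hat u$. It follows also that the solutions for different $T$ form one solution on $[0,\infty)$.

It remains to parametrize it as in \eqref{flow}. We have $Y_t=Gp-\nabla G$ and $dY=\La$. So $\frac d{dt}Y(p(t),t)=Gp$ holds exactly when $p(t)$ is an integral curve of
\[V=\La^{-1}\nabla G.\]
Along such a curve, $y=Y_{n+1}$ satisfies $y'=Gp_{n+1}$ and, by \eqref{grad},
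\[y=hp_{n+1}-\langle\nabla h,\nabla p_{n+1}\rangle\geq(h-|\nabla h|)p_{n+1}\geq\frac{a^2}{2h}\,p_{n+1}.\]
Thus $0<y'\leq Cy$ on bounded time intervals, and the curve stays in a compact set in both time directions. Hence $V$ generates diffeomorphisms $\phi_t$ of $\Hn$ with $\phi_0=\mathrm{id}$. If $\nu_0:\R^n\to\Hn$ is the Gauss map of the initial embedding, the solution of \eqref{flow} is
\be\label{param}
X(\cdot,t)=Y(\cdot,t)\circ\phi_t\circ\nu_0.
\ee
This completes the first part of the proof.
\end{proof}

\section{Convergence}
\label{conv}
\begin{proof}[Proof of Theorem \ref{main}: convergence]
Choose $t_0\geq1$ so that $R(t_0)$ exceeds the constant of Lemma \ref{c2}. From that time on, the maximum in the lemma is taken over the empty set. With \eqref{pinch} we get
\[cR\,I\leq\La\leq CR\,I\qquad\text{on }\Hn\times[t_0,\infty).\]
For $\tau\geq t_0$ let $\rho=\tau^{1/(1+\al)}$, and put $k(p,s)=\rho^{-1}h(p,\tau s)$ for $1\leq s\leq2$. By homogeneity $k$ solves \eqref{eq}, and it satisfies the hypotheses of Lemma \ref{reg} with $K$ independent of $\tau$ and $q$. So all derivatives of $k$ are bounded on $\Hn\times[\frac32,2]$, independently of $\tau$.

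By Lemma \ref{c0}, the difference $z=k-R_{a/\rho}$ satisfies
\[0\leq z\leq R_{b/\rho}-R_{a/\rho}\leq b^{1+\al}/\tau.\]
As a difference of two solutions, it solves $z_s+\bar A^{ij}\La_{ij}[z]=0$. On $\Hn\times[\frac32,2]$ this equation is uniformly parabolic, and all derivatives of its coefficients are bounded. The interior Schauder estimates give $\|z(\cdot,2)\|_{C^m(\Hn)}\leq C(m)/\tau$. In terms of $h$,
\be\label{decay}
\|h(\cdot,t)/R(t)-1\|_{C^m(\Hn)}\leq C(m)/t\qquad\text{for }t\geq2t_0.
\ee
Since $\td h=h/R_1$ and $R/R_1=1+O(1/t)$, this proves \eqref{rate}. It also shows that $Y/R_1=\td hp-\nabla\td h$ converges in $C^\infty$ to the inclusion of $\Hn$.

By \eqref{decay}, $\La=R(I+O(1/t))$ and $G=R^{-\al}(1+O(1/t))$ in every $C^m(\Hn)$. Hence
\[\|V(\cdot,t)\|_{C^m(\Hn)}=O(R^{-1-\al}t^{-1})=O(t^{-2}),\]
which is integrable at infinity. By Gronwall's inequality, $\phi_t$ and $\phi_t^{-1}$ converge smoothly on compact sets, so the limit $\phi_\infty$ is a diffeomorphism of $\Hn$. By \eqref{param}, $\td X=X/R_1$ converges in $C^\infty$ to $\phi_\infty\circ\nu_0$, which is an embedding with image $\Hn$.
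\end{proof}

\begin{rmk}
The rate in \eqref{rate} cannot be improved for $m=0$, as the solutions $R_c$ with $c\neq1$ show.
\end{rmk}

\end{document}
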